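\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\rad}{\mathfrak r}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\p}{\partial}
\title{Complete classification of evolution equations with
quasi-local symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all scalar evolution equations in one spatial variable that
have a quasi-local symmetry, i.e., a contact symmetry of the potential
equation whose action involves the potential. Neither the order of the
equation nor the dimension of its symmetry algebra is restricted. Up
to point transformations these equations form seven explicit families,
none of which can be omitted. We also obtain sharp bounds on the
number of quasi-local symmetries and on the number of iterated
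integrals they can contain.
\end{abstract}

\section{Introduction.}

Let $u=u(t,x)$ satisfy an evolution equation in conservation form,
\begin{equation}
\label{e1}
u_t=Df(t,x,u,u_1,\ldots,u_{n-1}),\quad f_{u_{n-1}}\ne0,\quad n\ge2,
\end{equation}
where $D$ is the total $x$-derivative and $u_j=D^ju$. The potential
$v=\p^{-1}u$ then obeys
\begin{equation}
\label{e2}
v_t=f(t,x,v_1,\ldots,v_n),
\end{equation}
and this equation is invariant under $e_0=\p_v$. A contact symmetry of
(\ref{e2}) acts on $t,x,v$ and $u=v_x$. If its action on $x$ or $u$
involves $v$, it is called a {\it quasi-local symmetry} (QLS) of
(\ref{e1}).

The notion goes back to \cite{agi,mps}. By \cite{z2}, the same objects
are the potential symmetries of Bluman, Reid and Kumei \cite{brk}. A
contact transformation brings any conservation law with a density of
order at most one to the form (\ref{e1}) \cite{pse}. For $n=2$ this
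covers every conservation law \cite{psa}.

Which equations have a QLS? Zhdanov \cite{z1} gave a test for a point
symmetry of (\ref{e2}) to be quasi-local, and listed two- and
three-dimensional algebras of point vector fields that lead to QLS.
Later papers treat second-order equations with algebras of dimension
up to three \cite{z3} and fourth-order equations \cite{hqz}.
Semi-simple contact algebras of second-order equations are classified
in \cite{hz}. The passage to a quotient by a symmetry is studied in
\cite{sok,by}, and the contact symmetry algebras themselves in
\cite{mag}. The classifications of QLS known to us all restrict the
order of the equation or the dimension or type of the algebra.

Here we answer the question without such restrictions
(Theorem~\ref{t2}). The idea is to classify only the {\it minimal}
algebras in which $\langle e_0\rangle$ fails to be an ideal. There are
seven types. They occur in every dimension, and each of them is the
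whole symmetry algebra of some equation (Theorem~\ref{t3}). So no list
of algebras of bounded dimension, in particular that of \cite{z1}, can
be complete.

We then show that there are at most $n+2$ independent QLS unless
(\ref{e2}) is linearizable (Theorem~\ref{t4}), and that a QLS of a
nonlinear equation contains at most $\max(2,n-1)$ iterated integrals
of $u$ (Theorem~\ref{t5}). Both bounds are attained for every $n$.

All functions are real analytic, and all statements are local, near a
generic point of the jet space.

\section{Method description.}

A contact symmetry of (\ref{e2}) has the form \cite{mag}
$$
Q=\tau(t)\p_t+X_q,\qquad
X_q=-q_u\p_x+(q-uq_u)\p_v+(q_x+uq_v)\p_u,
$$
with $q=q(t,x,v,u)$. Its prolongation is $Q(v_j)=D^jq-q_uv_{j+1}$, and
the determining equation is
\begin{equation}
\label{det}
Q(f)=q_t+(q_v-\tau')f.
\end{equation}
These formulas remain valid when $f$ depends on $v$, and we shall use
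them for other dependent variables too.

Let $\g$ be the algebra of all contact symmetries and $\g_0$ the ideal
$\tau=0$. We identify $X_q\in\g_0$ with its characteristic $q$. Then
$e_0=1$ and
\begin{equation}
\label{br}
[p,q]=pq_v-qp_v+q_u(p_x+up_v)-p_u(q_x+uq_v).
\end{equation}

The coefficients of $\p_x$ and $\p_u$ in $Q$ are free of $v$ exactly
when $q_v=c(t)$. In this case $[e_0,Q]=c(t)\p_v$ is a symmetry, and
(\ref{det}) gives $c'=0$. The test of \cite{z1,z2} therefore takes the
following invariant form.

\begin{Theorem}
\label{t1}
A symmetry $Q\in\g$ is quasi-local if and only if
$[e_0,Q]\notin\langle e_0\rangle$. Hence Eq.(\ref{e1}) has a QLS if
and only if $\langle e_0\rangle$ is not an ideal of $\g$.
\end{Theorem}

An {\it equivalence} is a contact transformation of (\ref{e2}) that
maps $e_0$ to a constant multiple of itself. It has the form
$$
\bar t=T(t),\quad \bar x=X(t,x,u),\quad \bar u=U(t,x,u),\quad
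\bar v=cv+S(t,x,u),
$$
so it acts on (\ref{e1}) as a point transformation. Three special
equivalences will be used. They preserve $t$ and, at fixed $t$, the
form $dv-u\,dx$. Hence they transform characteristics as scalars.
\begin{itemize}
\item[(E1)] We can achieve $\bar v=v+a$ for any $a(t,x,u)$. Indeed, an
integrating factor gives $da+u\,dx=U\,dX$, and then
$dU\wedge dX=du\wedge dx\ne0$.
\item[(E2)] We can achieve $\bar x=X$ for any $X(t,x,u)$ that is not a
function of $t$ alone. Choose $U$ with $dU\wedge dX=du\wedge dx$, and
$S$ with $dS=U\,dX-u\,dx$.
\item[(E3)] We can take $\bar x=X(t,x)$, $\bar u=u/X_x$, $\bar v=v$.
\end{itemize}

The next two lemmas are of a familiar kind (cf.\ \cite{sok,mag}). They
hold over $\mathbb C$ as well.

\begin{Lemma}
\label{l1}
Linearly independent elements $q_1,\ldots,q_r$ of $\g_0$ are linearly
independent over the functions of $t$. Hence
$\det(D^{j-1}q_i)\ne0$.
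\end{Lemma}

Take a shortest relation $\sum c_i(t)q_i=0$ with one coefficient equal
to~$1$. By (\ref{det}) we get the shorter relation $\sum c_i'q_i=0$.
So all $c_i$ are constant, which is impossible.

\begin{Lemma}
\label{l2}
Let $V\subset\g_0$ be Abelian and let $p_0,p_1\in V$ be independent.
There are contact coordinates $t,x,w$ with the following properties.
\begin{itemize}
\item[(i)] Every element of $\g_0$ commuting with $p_0,p_1$ has the
form $\psi(t,x)\p_w$.
\item[(ii)] Every symmetry normalizing $V$ has the form
$$
\tau(t)\p_t+\xi(t,x)\p_x+\bigl(a(t,x)w+b(t,x)\bigr)\p_w .
$$
If $\tau=\xi=0$, then $a$ is constant.
\item[(iii)] If $\dim V>n$, the equation is affine in $w$ and its
derivatives. If $\dim V=k\le n$, it reads
$$
w_t=Mw+\Phi(t,x,Lw,DLw,\ldots,D^{n-k}Lw).
$$
Here $L$ is the unique monic operator of order $k$, and $M$ the unique
operator of order less than $k$, with $L\psi=0$ and $M\psi=\psi_t$ for
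all $\psi\p_w\in V$.
\end{itemize}
\end{Lemma}

To prove this, straighten $p_0$ to $\p_w$. Then $p_1$ is free of $w$,
and by Lemma~\ref{l1} and (E2) we may assume that $p_1=x$. Since
$[1,q]=q_w$ and $[x,q]=xq_w+q_{w_1}$, we get (i) and the form of the
symmetry in (ii).

Invariance of $w_t=f$ under $\psi\p_w$ means that
$\sum_jf_{w_j}D^j\psi=\psi_t$. If $\dim V>n$, Lemma~\ref{l1} lets us
solve these relations for the $f_{w_j}$, which are thus functions of
$t,x$. Otherwise Lemma~\ref{l1} provides $L$ and $M$, and $f-Mw$ is an
invariant of $V$. This proves (iii).

Finally, if $\tau=\xi=0$ in (ii), multiplication by $a$ preserves $V$.
For $\dim V<\infty$, the function $a$ is a root of the characteristic
polynomial of this map and so is constant. For $\dim V=\infty$ the
equation is affine, and the coefficients of $w_{n-1}$ and $w$ in
(\ref{det}) give $a_x=a_t=0$.

\medskip
We use two results of Magadeev \cite[Theorems 0.1 and 3.5]{mag}, in
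the form quoted in \cite{bl}.
\begin{itemize}
\item[(M1)] If $\dim\g=\infty$, the equation is contact equivalent
over $\mathbb C$ to a linear one.
\item[(M2)] Otherwise $\dim\g\le n+5$. Equality holds exactly for the
equations contact equivalent over $\mathbb C$ to
$w_t=w_n^{(1-n)/(1+n)}$. The algebra of this equation is spanned by
$x^j\p_w$ $(0\le j<n)$, $\p_x$, $\p_t$ and
\begin{gather*}
Y_0=2x\p_x+(n-1)w\p_w,\quad Y_1=x^2\p_x+(n-1)xw\p_w,\\
Y_2=2nt\p_t+(n+1)w\p_w.
\end{gather*}
\end{itemize}

The classification rests on a purely algebraic fact.

\begin{Lemma}
\label{l3}
Let $\g$ be a finite-dimensional real Lie algebra in which
$\langle e_0\rangle$ is not an ideal. After a rescaling of $e_0$, one
of the following holds.
\begin{itemize}
\item[(a)] $[e_0,Q]=Q$ for some $Q\ne0$.
\item[(b)] $[e_0,Z]=(\lambda+i)Z$ for some $\lambda\in\mathbb R$ and
nonzero $Z\in\g\otimes\mathbb C$. Moreover, either $[Z,\bar Z]=0$, or
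$\lambda=0$ and $[[Z,\bar Z],Z]\in\mathbb RZ$.
\item[(c)] $[e_0,H]=e_0$, $[e_0,G]=2H$, $[H,G]=G$ for some $H,G$.
\item[(d)] For some $Q$, the span $V$ of all $(\ad Q)^je_0$, $j\ge0$,
is Abelian and $\dim V\ge2$.
\end{itemize}
\end{Lemma}

The proof splits according to the spectrum of $\ad e_0$.

\smallskip\noindent
{\bf Case 1.}\ Some eigenvalue has a nonzero real part. Take an
eigenvalue $\mu$ with $|{\rm Re}\,\mu|$ maximal, and an eigenvector
$Z$. If $\mu$ is real, we have (a). Otherwise $[Z,\bar Z]=0$, because
$2\,{\rm Re}\,\mu$ is not an eigenvalue, and we have (b).

\smallskip\noindent
{\bf Case 2.}\ All eigenvalues are imaginary and not all are zero.
Rescale $e_0$ so that $i$ is an eigenvalue, and let $E$ be its
eigenspace. The map $\Theta(Z)=[[Z,\bar Z],Z]$ sends $E$ to $E$, and
$\Theta(cZ)=c|c|^2\Theta(Z)$. For a Hermitian norm on $E$, the rule
$Z\mapsto\Theta(Z)/|Z|^2\bmod\mathbb CZ$ thus defines a continuous
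vector field on the projective space of $E$. That space has nonzero
Euler characteristic, so $\Theta(Z)=\sigma Z$ for some $Z\ne0$.

Put $C=[Z,\bar Z]$. Then $\bar C=-C$ and
$[C,\bar Z]=-\bar\sigma\bar Z$, whence
$0=[C,[Z,\bar Z]]=(\sigma-\bar\sigma)C$. So $C=0$ or $\sigma$ is real,
and (b) holds.

\smallskip\noindent
{\bf Case 3.}\ $\ad e_0$ is nilpotent. Suppose first that $e_0$ lies
in the radical $\rad$ of $\g$. Being ad-nilpotent, it lies in the
nilradical $\mathfrak n$. Put $\mathfrak n^0=\g$,
$\mathfrak n^1=\mathfrak n$ and
$\mathfrak n^{j+1}=[\mathfrak n,\mathfrak n^j]$ for $j\ge1$. Take the
largest $j$ for which $\mathfrak n^j$ contains an element $Q$ with
$[Q,e_0]\notin\langle e_0\rangle$.

The elements $y_l=(\ad Q)^le_0$, $l\ge1$, lie in $\mathfrak n^{j+1}$.
They therefore normalize $\langle e_0\rangle$, and by nilpotency they
commute with $y_0=e_0$. Induction on $l$ in the identity
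$$
[y_{l+1},y_m]=[Q,[y_l,y_m]]-[y_l,y_{m+1}]
$$
shows that all the $y_l$ commute. This is (d).

Now let $e_0\notin\rad$. By the Jacobson--Morozov theorem for
$\g/\rad$, there is $H'\in[e_0,\g]$ with $[H',e_0]\equiv2e_0\bmod\rad$.
The subalgebra $\langle e_0,H'\rangle+\rad$ is solvable. If
$\langle e_0\rangle$ is not an ideal in it, the previous argument
gives (d). Otherwise $[H',e_0]=2e_0$. Morozov's lemma
\cite[Ch.~VIII, \S11]{bou} says that this relation and
$H'\in[e_0,\g]$ imply the existence of $G'$ with $[e_0,G']=H'$ and
$[H',G']=-2G'$. Then $H=-H'/2$ and $G=-G'$ satisfy (c). The lemma is
proved.

\medskip
The classification now takes three steps.
\begin{enumerate}
\item Reduce each of the configurations (a)--(d) to a normal form by
equivalences.
\item Solve (\ref{det}) for $f$ in each normal form.
\item Treat the case $\dim\g=\infty$ by means of (M1).
\end{enumerate}

\section{Realizations of minimal QLS algebras}

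In cases (a)--(c) all generators lie in the ideal $\g_0$, and their
normal forms will be free of $x$. For such a characteristic
$X_qu=uq_v$. With $f=u\Psi$, Eq.(\ref{det}) then becomes
\begin{equation}
\label{psi}
uX_q\Psi=q_t.
\end{equation}

In each case the algebra $\h$ will have orbits of dimension $\dim\h$
in the space of $t,x,v,\ldots,v_n$. It then has $n+3-\dim\h$
independent invariants there. We exhibit exactly that many, so the
general solution of (\ref{psi}) is obtained. Lists of arguments are
always continued up to order $n$ in $v$.

\subsection{Case of a real eigenvalue}

In case (a) we have $Q=\pm\exp(v+a(t,x,u))$, and (E1) reduces it to
$\exp v$. The field $X_Q=\exp(v)(\p_v+u\p_u)$ is independent of $\p_v$
at each point. It fixes $x$ and sends both $u$ and $u_x/u$ to
$u\exp v$. The invariants are $t,x,J,DJ,\ldots$, where $J=u_x/u-u$.

\subsection{Case of complex eigenvalues}

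In case (b) put $\mu=\lambda+i$. Then $Z=R\exp(\mu(v+a))$ with real
functions $a$ and $R>0$ of $t,x,u$. By (E1) we may take $a=0$, and
(\ref{br}) gives
$$
[Z,\bar Z]=-2i\exp(2\lambda v)K,\qquad K=R(R-uR_u).
$$

\noindent
{\bf Case 1.}\ $K=0$. Then $R=c(t,x)u$, and (E3) gives
$Z=u\exp(\mu v)$. We have $X_Zv=0$ and $X_Zx=-\exp(\mu v)$. Hence
$X_Z$ commutes with $\nabla=u^{-1}D$ and annihilates
\begin{equation}
\label{j2}
J=(\nabla-\mu)(\nabla-\bar\mu)x=(1+\lambda^2)x-2\lambda u^{-1}-u^{-3}u_x.
\end{equation}
The action on $v,x,\nabla x$ has rank three, so the invariants are
$t,J,\nabla J,\ldots$

\smallskip\noindent
{\bf Case 2.}\ $K\ne0$. Now $\lambda=0$ and $[K,Z]=i\kappa Z$ with a
real constant $\kappa$. Rescaling $Z$, we get $\kappa\in\{0,\pm1\}$.
By (\ref{br}) the relation splits into
$$
K-uK_u=\kappa,\qquad R_uK_x=K_uR_x.
$$
Thus $K=\kappa+c(t,x)u$, and (E3) gives $K=\kappa+\gamma u$ with
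$\gamma\in\{0,1\}$. For $P=R^2$ we have $P-\frac12uP_u=K$, so
$$
P=\kappa+2\gamma u+\delta(t,x)u^2.
$$
If $\gamma=0$, then $\kappa\ne0$, and (E3) reduces $\delta$ to $0$ or
$\pm1$. If $\gamma=1$, the second relation gives $R_x=0$, so that
$\delta=\delta(t)$. In that case the algebra also contains
$K-\kappa=u$, that is, $\p_x$.

To find the invariants, put $\Delta=\gamma^2-\kappa\delta$ and
\begin{equation}
\label{inv}
\begin{gathered}
z=\frac{u_x}{uP},\qquad A=\int\frac{dz}{1+\Delta z^2},\qquad
W=P(1+\Delta z^2),\qquad \nabla=|W|^{-1/2}D,\\
I=\frac{u^2+2(\kappa+\gamma u)DA+\Delta(DA)^2-\kappa Pz^2}{W}.
\end{gathered}
\end{equation}
Using $R_u=(\gamma+\delta u)/R$ and $R_{uu}=-\Delta/R^3$, we find
\begin{gather*}
X_Zx=-\frac{\gamma+\delta u}{R}\exp(iv),\quad
X_Zv=\frac{\kappa+\gamma u}{R}\exp(iv),\quad X_Zu=iuR\exp(iv),\\
X_Zu_x=\Bigl(i(R+2uR_u)u_x-u^2R-\Delta R^{-3}u_x^2\Bigr)\exp(iv).
\end{gather*}
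It follows that $X_Zz=-uR^{-1}(1+\Delta z^2)\exp(iv)$, and so
\begin{equation}
\label{xa}
X_ZA=-uR^{-1}\exp(iv).
\end{equation}
Furthermore,
$$
X_Z\log|W|^{1/2}=(iuR_u-\Delta R^{-3}u_x)\exp(iv)=-D(X_Zx),
$$
which means that $X_Z$ commutes with $\nabla$.

By (\ref{xa}), $X_Z$ annihilates $B=\kappa x+\gamma v+\Delta A$. Since
$(\kappa+\gamma u)^2-\kappa P=\Delta u^2$, we have
$\Delta I=(DB)^2/W-\kappa$. Hence $X_ZI=0$ when $\Delta\ne0$, and by
continuity in the parameters also when $\Delta=0$. The function $I$ is
free of $x$ and $v$. It has order three in $v$, because
$(\kappa,\gamma)\ne(0,0)$.

The real part of $\exp(-iv)X_Z$ moves $z$, while its imaginary part
moves $u$ and fixes $z$. So the orbits have dimension $\dim\h$ for
$n\ge2$.

For $\gamma=0$ the invariants are $t,\,x-\delta A,\,I,\,\nabla
I,\ldots$ For $\gamma=1$ they are $t,I,\nabla I,\ldots$, and
(\ref{psi}) contains the term $Z_t=\delta'u^2\exp(iv)/(2R)$. By
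(\ref{xa}), a particular solution is $\Psi=-\frac12\delta'A$.

\subsection{Case of a nilpotent element of $sl(2,\mathbb R)$}

In case (c) we have $H=v+a(t,x,u)$, and (E1) gives $H=v$. Then
$G=v^2+b(t,x,u)$, and $[H,G]=G$ reads $ub_u=2b$. By (E3),
$G=v^2+\epsilon u^2$ with $\epsilon\in\{0,\pm1\}$. This time we put
\begin{equation}
\label{inv5}
\begin{gathered}
z=\frac{u_x}{u},\qquad A=\int\frac{dz}{1+\epsilon z^2},\qquad
W=1+\epsilon z^2,\qquad \nabla=|W|^{-1/2}D,\\
I=\frac{2DA+\epsilon(DA)^2-z^2}{W}.
\end{gathered}
\end{equation}
The field $X_H=v\p_v+u\p_u$ fixes $x$ and $z$. For $G$ we find
\begin{gather*}
X_Gx=-2\epsilon u,\qquad X_Gz=2uW,\qquad X_GA=2u,\\
X_G\log|W|^{1/2}=2\epsilon u_x=-D(X_Gx).
\end{gather*}
Thus the algebra commutes with $\nabla$ and annihilates
$J=x+\epsilon A$. As $\epsilon I=(DJ)^2/W-1$, it annihilates $I$ (for
$\epsilon=0$, by continuity). The action on $v,u,z$ has rank three, so
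the invariants are $t,J,I,\nabla I,\ldots$

\subsection{Case of an Abelian ideal}

In case (d), $V\subset\g_0$. We allow $\dim V=\infty$ here. Apply
Lemma~\ref{l2} with $p_0=e_0$. The element $Q$ has the form given in
(ii). Its coefficients $\tau,\xi$ do not both vanish, since otherwise
$a$ is constant and $Q$ normalizes $\langle e_0\rangle$.

A change $\bar t=T(t)$, $\bar x=X(t,x)$,
$\bar w=\alpha(t,x)w+\beta(t,x)$ therefore reduces $Q$ to $\p_x$ if
$\tau=0$, and to $\p_t$ if $\tau\ne0$. In the new variables
$e_0=\varphi(t,x)\p_w$, and we take $v=w/\varphi$ as the potential.
The total transformation preserves $e_0$, so it is an equivalence.

The equation has the form (iii) of Lemma~\ref{l2}, with
$\varphi_t=M\varphi$ and $L\varphi=0$. We include the affine case by
allowing $L=0$ and $M$ of order $n$. Since $Q$ preserves $V$, the
uniqueness of $L$ and $M$ shows that their coefficients are invariant
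under $Q$, and then so is $\Phi$. In the affine case this invariance
is immediate.

\subsection{Case of an infinite-dimensional algebra}

For a linear equation, differentiating (\ref{det}) with respect to the
highest derivative shows that all contact symmetries are point ones.
The symmetries $\psi\p_w$ form an Abelian ideal of finite codimension
\cite{ovs,bp}. So if $\dim\g=\infty$, then by (M1)
$\g\otimes\mathbb C$ has such an ideal. Intersecting it with its
conjugate, we get a real Abelian ideal $\mathfrak a\subset\g_0$ of
infinite dimension.

By Lemma~\ref{l2}, the equation is affine in suitable real
coordinates, say $w_t=Mw+c(t,x)$, and all its symmetries have the form
(ii). In particular $e_0=\xi\p_x+(aw+b)\p_w$. There are three
possibilities.
\begin{itemize}
\item If $\xi\ne0$, reduce $e_0$ to $\p_x$ as in Section 3.4. Then
$M=\sum m_j(t)D^j$, and $Q=\exp(x+\sum\int m_j\,dt)\p_w$ is a symmetry
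satisfying (a).
\item If $\xi=0$ and $a\ne0$, then $a$ is constant. Any nonzero
element of $\mathfrak a$ gives (a) after a rescaling of $e_0$.
\item If $\xi=a=0$, any QLS $Q$ gives (d), because all $(\ad Q)^je_0$
have the form $\psi(t,x)\p_w$.
\end{itemize}
Thus no new cases arise.

\medskip
Conversely, each equation obtained above admits the corresponding
algebra, in which $\langle e_0\rangle$ is not an ideal. Together with
Theorem~\ref{t1}, this proves our main result.

\begin{Theorem}
\label{t2}
Eq.(\ref{e1}) has a QLS if and only if it is equivalent to an equation
of one of the seven families below. The function $\Phi$ is arbitrary,
subject to the equation having order $n$.
\begin{itemize}
\item[$A^1$:] The algebra is $\langle1,\ \exp v\rangle$, and
$$
f=u\,\Phi(t,x,J,DJ,\ldots),\qquad J=u_x/u-u.
$$
\item[$A^2$:] The algebra is $\langle1,\ u\exp(\lambda v)\cos v,\
u\exp(\lambda v)\sin v\rangle$, $\lambda\in\mathbb R$, and
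$$
f=u\,\Phi(t,J,\nabla J,\ldots),
$$
where $\nabla=u^{-1}D$ and $J$ is given by (\ref{j2}).
\item[$A^3$:] The algebra is
$\langle1,\ \sqrt P\cos v,\ \sqrt P\sin v\rangle$, where $P$ is one of
$1$, $1+u^2$, $1-u^2$, $u^2-1$. In the notation (\ref{inv}), with
$\gamma=0$,
$$
f=u\,\Phi(t,x-\delta A,I,\nabla I,\ldots).
$$
\item[$A^4$:] The algebra is
$\langle1,\ u,\ \sqrt P\cos v,\ \sqrt P\sin v\rangle$, where
$P=\kappa+2u+\delta(t)u^2$, $\kappa\in\{0,\pm1\}$ and $\delta(t)$ is
arbitrary. In the notation (\ref{inv}), with $\gamma=1$,
$$
f=u\,\Phi(t,I,\nabla I,\ldots)-\tfrac12\delta'(t)\,uA.
$$
\item[$A^5$:] The algebra is $\langle1,\ v,\ v^2+\epsilon u^2\rangle$,
$\epsilon\in\{0,\pm1\}$. In the notation (\ref{inv5}),
$$
f=u\,\Phi(t,x+\epsilon A,I,\nabla I,\ldots).
$$
\item[$A^6$:] $u=(w/\varphi)_x$ and
$$
w_t=Mw+\Phi(t,Lw,DLw,\ldots),
$$
where the coefficients of $L,M$ depend only on $t$, and
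$\varphi_x\notin\mathbb R\varphi$. The QLS is $\p_x$ at fixed $w$.
\item[$A^7$:] $u=(w/\varphi)_x$ and
$$
w_t=Mw+\Phi(x,Lw,DLw,\ldots),
$$
where the coefficients of $L,M$ depend only on $x$, and
$\varphi_t\notin\mathbb R\varphi$. The QLS is $\p_t$ at fixed $w$.
\end{itemize}
In $A^6$ and $A^7$, $L$ and $M$ are linear differential operators in
$x$, with $L=0$ allowed, and $\varphi(t,x)$ satisfies
$\varphi_t=M\varphi$, $L\varphi=0$.
\end{Theorem}

All three two-dimensional algebras of \cite{z1} reduce to $A^1$. Point
realizations of three-dimensional algebras, including
$sl(2,\mathbb R)$ and $so(3)$, appear in \cite{z1,z3}. For $n=2$,
Theorem~\ref{t2} and \cite{psa} give all second-order equations with a
potential symmetry attached to a single conservation law.

As an example, take $A^4$ with $\kappa=0$, $\delta=t$ and $\Phi=0$.
The equation
$$
u_t=-\frac12\,D\Bigl(u\arctan\frac{u_x}{u^2(2+tu)}\Bigr)
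$$
has two QLS, with characteristics $\sqrt{2u+tu^2}\,\cos v$ and
$\sqrt{2u+tu^2}\,\sin v$.

\section{Irredundancy of the list}

Let $\h$ be one of the algebras $A^1,\ldots,A^5$, or an algebra
$\langle Q\rangle+V$ of Section 3.4 with $k=\dim V<\infty$. Every
$k\ge2$ occurs. For $A^6$ take $L=D^k$, $M=0$, $\varphi=x^{k-1}$. For
$A^7$ take $L=D^k$, $M=D$, $\varphi=(x+t)^{k-1}$.

The algebra $\h$ is minimal: if $\h'\subset\h$ contains $e_0$ and
$\langle e_0\rangle$ is not an ideal of $\h'$, then $\h'=\h$. For
$A^1$ this is clear. For $A^2,A^3,A^4$, the subalgebra $\h'$ must
contain the plane on which $\ad e_0$ is invertible, and this plane
together with $e_0$ generates $\h$. For $A^5$, every proper subalgebra
containing $e_0$ normalizes it. For $A^6$ and $A^7$, $\h'$ contains an
element of $Q+V$ and hence all of $V$.

Now fix $n>\dim\h$. An $\h$-invariant equation has
$f=f_0+\Lambda\Phi(y_1,\ldots,y_m,y)$, where $\Lambda=u$ for
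$A^1,\ldots,A^5$. For $A^6$ and $A^7$ we have $\Lambda=1$, and we
write $v$ for $w$. The functions $y_1,\ldots,y_m,y$ are a complete set
of invariants. All of $f_0,y_1,\ldots,y_m$ have order less than $n$,
and $y$ is affine in $v_n$. We choose
$$
\Phi=y^{m+3}+y^{m+1}+\sum_{j=1}^my_j\,y^j.
$$

Let $Y=\tau\p_t+X_q$ be any symmetry of this equation. As $n\ge3$, the
coefficient $Y(v_n)$ is affine in $v_n$. Hence $Y(y)=\alpha y+\beta$,
and (\ref{det}) gives $Y(\Phi)=c\Phi+d$, where $\alpha,\beta,c,d$ have
order less than $n$. The coefficients of $y^{m+3}$, $y^{m+2}$ and
$y^{m+1}$ give
$$
(m+3)\alpha=c,\qquad \beta=0,\qquad (m+1)\alpha=c.
$$
So $\alpha=\beta=c=0$, and the coefficients of $y^j$ give $Y(y_j)=0$.

Thus $Y$ is tangent to the orbits of $\h$, and it is a combination of
a basis of $\h$ with functional coefficients. Let $q_1,\ldots,q_r$ be
a basis of $\h\cap\g_0$. Applying the forms $dv_j-v_{j+1}dx$, we
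obtain
$$
D^jq=\sum_ic_iD^jq_i,\qquad 0\le j\le n-1.
$$
Differentiation gives $\sum_i(Dc_i)D^jq_i=0$ for $j\le n-2$. Since
$r\le n-1$, Lemma~\ref{l1} shows that $c_i=c_i(t)$.

Either $t$ is an invariant and $\tau=0$, or we are in $A^7$ and
$f_t=0$. In both cases (\ref{det}) reduces to
$\tau'f=\sum_ic_i'q_i$. As $f$ has order $n$, we get $\tau'=0$, and
then $c_i'=0$. Hence $Y\in\h$.

By minimality, this equation can lie in a given family only if $\h$ is
an algebra of that family. The seven types are distinguished by the
spectrum of $\ad e_0$, the dimension, solvability, and whether
$\h\subset\g_0$. We have proved the following.

\begin{Theorem}
\label{t3}
For each of the algebras $\h$ above and each $n>\dim\h$, there is an
equation (\ref{e2}) of order $n$ with $\g=\h$. It belongs to exactly
one of the seven families, and no proper subalgebra of $\g$ containing
$e_0$ contains a QLS. In particular, no family can be omitted from
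Theorem~\ref{t2}, and minimal algebras of every dimension are needed.
\end{Theorem}

\section{Some generalizations}

\subsection{Number of quasi-local symmetries}

Let $\mathcal N$ be the normalizer of $\langle e_0\rangle$ in $\g$. By
Theorem~\ref{t1}, the number of QLS that are independent modulo local
symmetries is $\nu=\dim\g/\mathcal N$. The map $\ad e_0$ embeds
$\g/\mathcal N$ into $\g_0/\langle e_0\rangle$, so
$\nu\le\dim\g_0-1$.

Let $\dim\g<\infty$. If $\dim\g=n+5$, then $\dim\g_0=n+3$ by (M2).
Thus $\nu>n+2$ is possible only when $\dim\g=n+4$ and
$\mathcal N=\langle e_0\rangle$. In that case $\ad e_0$ is invertible
on $\g/\langle e_0\rangle$, and $\g=\g_0$. We complexify and find an
Abelian subalgebra of dimension greater than $n$. By
Lemma~\ref{l2}(iii), this contradicts $\dim\g<\infty$.

\smallskip\noindent
{\bf Case 1.}\ $\g$ is solvable. Then $\mathfrak n=[\g,\g]$ is
nilpotent of dimension $n+3$. Choose independent
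$p_0,p_1\in\mathfrak n$ with $[\mathfrak n,p_0]=0$ and
$[\mathfrak n,p_1]\subset\langle p_0\rangle$. The centralizer of $p_1$
in $\mathfrak n$ has dimension at least $n+2$, and it is Abelian by
Lemma~\ref{l2}(i).

\smallskip\noindent
{\bf Case 2.}\ $\g$ is not solvable. Then $e_0\notin\rad$, and the
image of $e_0$ spans a Cartan subalgebra of $\g/\rad$. So
$\g/\rad=sl(2,\mathbb C)$ and $\dim\rad=n+1$. As $\ad e_0$ is
invertible on $\rad$, the ideal $\rad=[\g,\rad]$ is nilpotent.
Therefore $e_0$ has the same eigenvalues on $\rad$ as its Levi
component, and the $sl(2)$-module $\rad$ has no zero weight. All its
weights are then odd. Brackets would have even weights, so $\rad$ is
Abelian.

\smallskip
To see that $\nu=n+2$ occurs, take the equation in (M2). Let $e_0=Y_0$
for even $n$, and $e_0=Y_0+x^{(n-1)/2}\p_w$ for odd $n$. Then
$[e_0,x^j\p_w]=(2j-n+1)x^j\p_w$, and for odd $n$ also
$[e_0,Y_2]=(n+1)x^{(n-1)/2}\p_w$. So $[e_0,\g]$ contains every
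$x^j\p_w$ with $j<n$. Modulo these, $[e_0,\p_x]\equiv-2\p_x$ and
$[e_0,Y_1]\equiv2Y_1$. Hence $[e_0,\g]$ contains a subspace of
dimension $n+2$ that does not contain $e_0$. Straightening $e_0$ gives
an equation (\ref{e2}) with $\nu\ge n+2$.

\begin{Theorem}
\label{t4}
If Eq.(\ref{e2}) is not linearizable by a contact transformation, then
Eq.(\ref{e1}) has at most $n+2$ independent QLS. The bound is attained
for every $n\ge2$.
\end{Theorem}

\subsection{Iterated potentials}

The definition of QLS in \cite{z1} also allows the integrals
$\p^{-2}u,\p^{-3}u,\ldots$ Suppose that an equation $u_t=F$ of order
$n$ has $N$ successive potentials. This means that $u=w_N$ and
$F=D^Nf$, where $w_t=f(t,x,w,\ldots,w_n)$.

A contact symmetry $Q=\tau\p_t+X_q$ of the equation for $w$ generates
the flow $u_s=D^N(q-\tau f)$. Its {\it depth} is the largest $j\le N$
for which this flow involves $\p^{-j}u=w_{N-j}$. We assume that $F$ is
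not affine in $u$ and its derivatives.

If $\psi(x)$ is a polynomial of degree less than $N$, then
$D^N\sum_jf_{w_j}\psi^{(j)}=0$. Taking $\psi=1,x,x^2,\ldots$, we see
that $f_{w_j}$ depends only on $t,x$ for $j<N$, and that $D^Nf_w=0$.
Hence $N\le n$. It remains to exclude depth $n$ when $N=n\ge3$. In
that case
$$
f=\sum_{j<n}m_j(t,x)w_j+\Phi(t,x,w_n),\qquad \Phi''\ne0,
$$
where primes on $\Phi$ denote derivatives with respect to $w_n$.

Put $\xi=-q_{w_1}$ and $m=m_{n-1}$. Differentiating (\ref{det}) with
respect to $w_{n-1}$ gives $\Phi'\Gamma=B$, where
$$
\Gamma=nDq_w-\tbinom n2D^2\xi,\qquad
B=m\bigl((n-1)D\xi-\tau'\bigr)-\tau m_t-\xi m_x.
$$
The function $B$ is free of $w_n$. The function $\Gamma$ involves
$w_n$ only if $n=3$ and $\xi_{w_1}\ne0$. In that event $B\ne0$ and
$(1/\Phi')'=-3\xi_{w_1}/B$, so $B$ is free of $w_2$. But the
coefficient of $w_2$ in $B$ is $2m\xi_{w_1}$. Thus $m=0$ and $B=0$, a
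contradiction.

So $\Gamma$ is free of $w_n$, and $\Phi''\ne0$ forces $\Gamma=0$. In
other words, $q_w-\frac{n-1}2D\xi$ depends only on $t$. The
coefficient of $w_2$ in this expression gives $\xi_{w_1}=0$, and that
of $w_1$ then gives $\xi_w=0$. Hence $q_w=a(t,x)$.

Differentiating (\ref{det}) with respect to $w$ now shows that
$\Phi'D^na$ is free of $w_n$, so $D^na=0$. Consequently
$$
\p_wD^n(q-\tau f)=D^n(a-\tau f_w)=0,
$$
and the depth is less than $n$.

For $n=2$, depth two is attained by the known symmetry $w\p_x$ of
$w_t=w_2^{1/3}$ \cite{agi}. Its flow $u_s=-ww_3-3w_1w_2$ involves
$w=\p^{-2}u$. For $n\ge3$, take $N=n-1$ and
$$
u_t=D^{n-1}\bigl(x^{-1}\Phi(xu_x+nu)\bigr),\qquad \Phi''\ne0.
$$
The potential equation is $(xw)_t=\Phi(D^n(xw))$. It admits
translation in $x$ at fixed $xw$, with $q=w_1+w/x$. The flow
$D^{n-1}q$ involves each of $\p^{-1}u,\ldots,\p^{-(n-1)}u$.

\begin{Theorem}
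\label{t5}
A QLS of a nonlinear evolution equation of order $n$ has depth at most
$\max(2,n-1)$. The bound is attained for every $n\ge2$.
\end{Theorem}

\section{Concluding remarks}

Theorems~\ref{t2} and~\ref{t3} settle the problem raised in \cite{z1}
for scalar equations, for contact as well as point symmetries. They
say which equations have a QLS and exhibit one for each. A particular
member of a family may have further QLS, and we have not classified
the equivalences within a family.

Theorem~\ref{t5} limits the iteration proposed in \cite{z1} when $x$
and the dependent variable are left unchanged between successive
integrations. If contact transformations are allowed between the
steps, Theorem~\ref{t2} still applies at each step, but we do not know
a bound on the length of the chain.

Lemma~\ref{l3} holds in any finite-dimensional real Lie algebra. It
therefore also gives the minimal algebras for systems with one
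potential and a finite-dimensional symmetry algebra. Their
realizations, and the case of several potentials, are not treated
here.

\begin{thebibliography}{99}

\bibitem{agi} I.Sh. Akhatov, R.K. Gazizov and N.H. Ibragimov, Nonlocal
symmetries: a heuristic approach, {\it J. Soviet Math.} {\bf 55}
(1991), 1401--1450.

\bibitem{mps} A.M. Meirmanov, V.V. Pukhnachov and S.I. Shmarev, {\it
Evolution Equations and Lagrangian Coordinates}, de Gruyter, Berlin,
1997.

\bibitem{z2} R. Zhdanov, On relation between potential and contact
symmetries of evolution equations, {\it J. Math. Phys.} {\bf 50}
(2009), 053522; see also arXiv:0901.3175.

\bibitem{brk} G.W. Bluman, G.J. Reid and S. Kumei, New classes of
symmetries for partial differential equations, {\it J. Math. Phys.}
{\bf 29} (1988), 806--811.

\bibitem{pse} R.O. Popovych and A. Sergyeyev, Conservation laws and
normal forms of evolution equations, arXiv:1003.1648.

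\bibitem{psa} R.O. Popovych and A.M. Samoilenko, Local conservation
laws of second-order evolution equations, arXiv:0806.2765.

\bibitem{z1} R. Zhdanov, Towards classification of quasi-local
symmetries of evolution equations, arXiv:0901.0578.

\bibitem{z3} R. Zhdanov, Nonlocal symmetries of evolution equations,
arXiv:0907.1798.

\bibitem{hqz} Q. Huang, C. Qu and R. Zhdanov, Classification of
classical and non-local symmetries of fourth-order nonlinear evolution
equations, arXiv:0905.2033.

\bibitem{hz} Q. Huang and R. Zhdanov, Group classification of
nonlinear evolution equations: semi-simple groups of contact
transformations, {\it Commun. Nonlinear Sci. Numer. Simul.} {\bf 26}
(2015), 184--194.

\bibitem{sok} V.V. Sokolov, On the symmetries of evolution equations,
{\it Russian Math. Surveys} {\bf 43} (1988), 165--204.

\bibitem{by} G.W. Bluman and Z. Yang, A symmetry-based method for
constructing nonlocally related PDE systems, arXiv:1211.0100.

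\bibitem{mag} B.A. Magadeev, Group classification of nonlinear
evolution equations, {\it St. Petersburg Math. J.} {\bf 5} (1994),
345--359.

\bibitem{bl} V.M. Boyko and O.V. Lokaziuk, Group classification and
equivalence of two classes of evolution equations of arbitrary order,
arXiv:2611.21124.

\bibitem{bou} N. Bourbaki, {\it Lie Groups and Lie Algebras, Chapters
7--9}, Springer, Berlin, 2005.

\bibitem{ovs} L.V. Ovsiannikov, {\it Group Analysis of Differential
Equations}, Academic Press, New York, 1982.

\bibitem{bp} A. Bihlo and R.O. Popovych, Group classification of
linear evolution equations, {\it J. Math. Anal. Appl.} {\bf 448}
(2017), 982--1005.

\end{thebibliography}

\end{document}
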